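\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\CVf}{\operatorname{Conv}(\Rn,\R)}
\newcommand{\Ko}[1]{{\mathcal K}^{#1}_{(o)}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\oZ}{\operatorname{Z}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{A Short Characterization of Volume, Polar Volume and Euler Characteristic for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

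\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Mussnig's classification of non-negative, continuous, $\SL(n)$ and translation invariant valuations on finite, coercive, convex functions. No earlier classification theorem is assumed. One clause of the original statement, the non-negativity of the Euler characteristic term, is shown to be false. All its other assertions are proved.
\bigskip

{\noindent 2020 AMS subject classification: 26B25 (52A20, 52A41, 52B45).}
\end{abstract}

\section{Introduction and Statement of the Main Result}

A real-valued map $\oZ$ on a family of functions is a \emph{valuation} if
$$\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)$$
as soon as $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ all belong to the family. For a family of sets, one uses unions and intersections instead.

Let $\Ko n$ be the space of compact convex subsets of $\Rn$ having the origin as an interior point, with the Hausdorff metric. It carries three familiar $\SL(n)$ invariant valuations: the Euler characteristic $V_0\equiv1$, the volume $V_n$, and the polar volume $V_n^*(K)=V_n(K^*)$, where $K^*$ is the polar body. Building on work of Ludwig \cite{L1,L2}, Haberl and Parapatits showed that these span the continuous ones.

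\begin{theorem}[\cite{HP}]\label{thm:bodies}
For $n\ge2$, every continuous, $\SL(n)$ invariant valuation on $\Ko n$ is a linear combination of $V_0$, $V_n$ and $V_n^*$.
\end{theorem}

The study of $\SL(n)$ invariant valuations on convex functions began with Colesanti, Ludwig and Mussnig \cite{CLM1}; see \cite{LM} for a survey. Mussnig \cite{M1} found the counterpart of Theorem~\ref{thm:bodies} on the space $\CVf$ of convex functions $u:\Rn\to\R$ that are \emph{coercive}, meaning that $u(x)\to\infty$ as $|x|\to\infty$. This space has the topology of epi-convergence, and translations and $\SL(n)$ act on it by $u\mapsto u\circ\phi^{-1}$. Write $u^*(y)=\sup_x(x\cdot y-u(x))$ for the convex conjugate and $\dom u^*=\{u^*<\infty\}$. We give a short proof of his result, with one necessary correction.

\begin{theorem*}
Let $n\ge2$. A map $\oZ:\CVf\to[0,\infty)$ is a continuous, $\SL(n)$ and translation invariant valuation if and only if it has the form
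\begin{equation}\label{eq:main}
\oZ(u)=\zeta_0(\min u)+\int_{\Rn}\zeta_1(u(x))\d x+\int_{\dom u^*}\zeta_2\big(\nabla u^*(y)\cdot y-u^*(y)\big)\d y
\end{equation}
with continuous $\zeta_0:\R\to\R$ and $\zeta_1,\zeta_2:\R\to[0,\infty)$ such that $\int_0^\infty t^{n-1}\zeta_1(t)\d t<\infty$ and $\zeta_2(t)=0$ for all large $t$. Moreover, for every such triple, \eqref{eq:main} defines a real-valued, continuous, $\SL(n)$ and translation invariant valuation, which is non-negative if $\zeta_0\geq0$.
\end{theorem*}

\begin{remark}
The statement in \cite{M1} also asserts that $\oZ\ge0$ forces $\zeta_0\ge0$. This is false, as Proposition~\ref{pr:example} shows. The claim enters at the end of the proof of \cite[Lemma 5.2]{M1}, where it is deduced from homogeneity. However, $c_0+c_1\lambda^n+c_2\lambda^{-n}$ can be positive for all $\lambda>0$ while $c_0<0$. The Theorem retains every other assertion of the original, under the same hypotheses.
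\end{remark}

The proof in \cite{M1} takes as inputs Theorem~\ref{thm:bodies}, McMullen's decomposition, and results on Hessian valuations \cite{CLM2}. Its main labor is the construction of $\zeta_1$, by a regularization that transfers $\oZ$ to extended real-valued functions and an induction over degenerating cones. We replace this by evaluating $\oZ$ on sums of functions of one variable. A single identity, \eqref{eq:kink}, then yields both the conditions at infinity and a Steiner formula whose leading coefficient is $\zeta_1$.

The dissection that reduces convex functions to cones (Lemma~\ref{le:prisms}) also leads to a short proof of Theorem~\ref{thm:bodies}, which we include. Hence only textbook convexity and real analysis are assumed. A reader who grants Theorem~\ref{thm:bodies}, as \cite{M1} does, may skip Section~\ref{se:bodies} after Lemma~\ref{le:prisms}.

Several ideas are borrowed. Testing a valuation on cones and extracting difference quotients from translated cones goes back to \cite{L3,CLM1,M1}. Lemma~\ref{le:prisms} is a polar form, for continuous valuations, of Ludwig's reduction to double pyramids \cite{L1}, and its proof is a dual variant of the removal of a lowest vertex in \cite[Lemma 5.1]{M1}. Passing from functions on $\Rn$ to bodies in $\R^{n+1}$ by support functions is a device of Knoerr \cite{K}. The shear argument in Lemma~\ref{le:tilt} and the outline of Lemma~\ref{le:plane} follow \cite{HP}. To these we add a difference operator which, combined with polarity, makes the classification of moment vectors \cite{L2} unnecessary.

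\section{Valuations on Convex Bodies}\label{se:bodies}

We use the following standard facts \cite{S}. The support function $h_K(x)=\max_{y\in K}x\cdot y$ depends continuously on $K$, and
\begin{equation}\label{eq:support}
h_{K\cup L}=h_K\vee h_L,\qquad h_{K\cap L}=h_K\wedge h_L
\end{equation}
if $K\cup L$ is convex. Polarity, $K^*=\{h_K\le1\}$, is a continuous involution of $\Ko n$ with $(\phi K)^*=\phi^{-t}K^*$ for invertible linear $\phi$. Let $\cV^n$ be the vector space of continuous, $\SL(n)$ invariant valuations on $\Ko n$. By these facts, $\mu^*(K)=\mu(K^*)$ belongs to $\cV^n$ whenever $\mu$ does.

Let $n\ge2$ and $P\in\Ko{n-1}$. For a convex function $f$ and a concave function $g$ on $\R^{n-1}$ with $f\le g$ on $P$ and $f(0)<0<g(0)$, put
$$[P;f,g]=\{(y,s):y\in P,\ f(y)\le s\le g(y)\}\in\Ko n.$$
We call this body a \emph{prism} if $f$ and $g$ are affine, and a \emph{right prism} if they are constant.

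\begin{lemma}\label{le:prisms}
A continuous valuation on $\Ko n$ that vanishes on all prisms is zero.
\end{lemma}
\begin{proof}
Every polytope in $\Ko n$ has the form $[P;f,g]$, where $f$ is a maximum and $g$ a minimum of finitely many affine pieces. After lowering the pieces of $f$ and raising those of $g$ slightly, their values at the origin are distinct. By continuity, it suffices to treat bodies of this kind. We use induction on the total number of pieces, starting from prisms.

Suppose that $f$ has more than one piece; the case of $g$ is symmetric. Write $f=f_0\vee f_1$, where $f_0$ is the piece that is largest at the origin and $f_1$ is the maximum of the others. Then $Q=P\cap\{f_1\le f_0\}$ belongs to $\Ko{n-1}$, and
$$[P;f,g]\cup[Q;f_1,g]=[P;f_1,g],\qquad [P;f,g]\cap[Q;f_1,g]=[Q;f_0,g].$$
The three bodies other than $[P;f,g]$ are defined, since $f_0,f_1\le f$, and they have fewer pieces.
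\end{proof}

For $\mu\in\cV^n$ define $\Delta\mu\in\cV^n$ by
$$\Delta\mu(K)=\mu(2^{1/n}K)-2\mu(K).$$
Thus $\Delta V_0=-V_0$, $\Delta V_n=0$ and $\Delta V_n^*=-\frac32V_n^*$.

When $P$ is fixed, we abbreviate $\mu([P;f,g])$ to $\mu[f,g]$. Any valuation satisfies $\mu[f,g]=\mu[f,M]+\mu[-M,g]-\mu[-M,M]$ for large constants $M$. Consequently,
\begin{equation}\label{eq:split}
\mu[f,g]+\mu[\bar f,\bar g]=\mu[f,\bar g]+\mu[\bar f,g]
\end{equation}
whenever the four bodies are defined. In particular, for $c,d>0$,
\begin{equation}\label{eq:even}
\mu[-c,d]=\mu[-d,c]\quad\Longrightarrow\quad 2\mu[-c,d]=\mu[-c,c]+\mu[-d,d].
\end{equation}

\begin{lemma}\label{le:tilt}
If $\mu\in\cV^n$, then $\Delta\mu[f,g]=\Delta\mu[f(0),g(0)]$ for every prism $[P;f,g]$.
\end{lemma}
\begin{proof}
For affine $g,\bar g$ that are positive at the origin, \eqref{eq:split} shows that $\delta(g,\bar g)=\mu[f,\bar g]-\mu[f,g]$ does not depend on $f$. Clearly $\delta(g_1,g_2)+\delta(g_2,g_3)=\delta(g_1,g_3)$. For linear $l$, invariance under the shear $(y,s)\mapsto(y,s+l(y))$ gives $\delta(g+l,\bar g+l)=\delta(g,\bar g)$. Hence $m(l)=\delta(g,g+l)$ does not depend on $g$, and so $m(2l)=2m(l)$. If $l$ is the linear part of $g-f$, another shear gives
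$$\mu[f,g]=\mu[f(0),g(0)+l]=\mu[f(0),g(0)]+m(l).$$
By $\SL(n)$ invariance, $\Delta\mu[f,g]=\mu[2f,2g]-2\mu[f,g]$, and here the terms involving $m$ cancel.
\end{proof}

The polar of a right prism is a double pyramid, so
\begin{equation}\label{eq:polarprism}
V_n^*(P\times[-c,d])=\tfrac1n\big(\tfrac1c+\tfrac1d\big)V_{n-1}^*(P).
\end{equation}

\begin{lemma}\label{le:plane}
If $\mu\in\cV^2$, then $\nu=\Delta\mu$ agrees on right prisms with a linear combination of $V_0$ and $V_2^*$.
\end{lemma}
\begin{proof}
Let $R=[-a,b]\times[-c,d]$ and $N(a,b;c,d)=\nu(R)-\nu(\rho R)$, where $\rho$ is linear with determinant $-1$. The choice of $\rho$ does not matter. Taking the reflection that exchanges $c$ and $d$, we see from \eqref{eq:split} that $N$ has the form $\gamma(d)-\gamma(c)$ for fixed $a,b$. The same holds with the two pairs interchanged. If $b/a=d/c$, then $\rho(y,s)=(as/c,cy/a)$ preserves $R$, so $N=0$. Telescoping in both pairs gives $N(a,q^ja;c,q^kc)=0$ for all $q>1$ and $j,k\in\mathbb Z$. By continuity, $N\equiv0$. Now \eqref{eq:even}, used in both directions, and $\SL(2)$ invariance yield
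\begin{equation}\label{eq:rect}
\nu(R)=G\big(\tfrac1{ac}\big)+G\big(\tfrac1{ad}\big)+G\big(\tfrac1{bc}\big)+G\big(\tfrac1{bd}\big),
\end{equation}
where $G(s)=\frac14\nu([-1,1]\times[-1/s,1/s])$. By \eqref{eq:polarprism}, it remains to show that $G$ is affine.

Given $d_0,d_1,d_2>0$, choose $x_0,x_1,x_2\in\R^2$ with $\det(x_{i+1},x_{i+2})=d_i$, indices being taken modulo $3$. Equivalently, $\det(x_0,x_1)=d_2$ and $\sum d_ix_i=0$, so such vectors exist and are unique up to $\SL(2)$. Let $L$ be the triangle $\{z:x_i\cdot z\le1\text{ for all }i\}$. Then
$$E(d_0,d_1,d_2)=\nu(L)-G(d_0)-G(d_1)-G(d_2)$$
is invariant under cyclic permutations. If we take $x_0=(1,0)$, then $L$ is a prism over $[-(d_1+d_2)/d_0,1]$ that meets the vertical axis in $[-1/d_1,1/d_2]$. By Lemma~\ref{le:tilt} and \eqref{eq:rect},
$$E(d_0,d_1,d_2)=G\Big(\frac{d_0d_1}{d_1+d_2}\Big)+G\Big(\frac{d_0d_2}{d_1+d_2}\Big)-G(d_0).$$
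So $E$ is unchanged when $d_1$ and $d_2$ are multiplied by a common factor. By cyclic symmetry, this holds for any two of the variables. These operations act transitively on $(0,\infty)^3$, and therefore $E$ is constant. At $(s+t,s,t)$ we obtain $G(s)+G(t)-G(s+t)=E$. Since $G$ is continuous, it is affine.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
We use induction on $n$. Let $\mu\in\cV^n$. We claim that $\Delta\mu$ agrees on right prisms with a linear combination of $V_0$ and $V_n^*$. For $n=2$ this is Lemma~\ref{le:plane}. For $n\ge3$, the induction hypothesis applies to $P\mapsto\mu(P\times[-c,d])$, which is therefore invariant under reflections of $P$. Combining such a reflection with $s\mapsto-s$ gives an element of $\SL(n)$, so $\mu[-c,d]=\mu[-d,c]$. Moreover, for suitable constants $\alpha_i$,
$$\mu(P\times[-c,c])=\mu\big(c^{1/(n-1)}P\times[-1,1]\big)=\alpha_0+\alpha_1cV_{n-1}(P)+\alpha_2c^{-1}V_{n-1}^*(P).$$
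By \eqref{eq:even} and \eqref{eq:polarprism}, $\mu$ is a combination of $V_0,V_n,V_n^*$ on right prisms, and the claim follows.

Hence we can choose $c_0,c_2$ so that $\mu_1=\mu-c_0V_0-c_2V_n^*$ satisfies $\Delta\mu_1=0$ on right prisms. By Lemmas~\ref{le:tilt} and~\ref{le:prisms}, $\Delta\mu_1=0$ everywhere. As $\mu$ was arbitrary, $\Delta$ maps all of $\cV^n$ into $\lin\{V_0,V_n^*\}$. On the other hand, $\Delta\mu_1=0$ implies $\Delta(\mu_1^*)=-\frac32\mu_1^*$. Thus $\mu_1^*\in\lin\{V_0,V_n^*\}$, that is, $\mu_1\in\lin\{V_0,V_n\}$.
\end{proof}

\section{Convex Functions}

For finite convex functions on $\Rn$, epi-convergence, pointwise convergence on a dense set and locally uniform convergence are equivalent \cite[Theorem 7.17]{RW}. We simply write $u_k\to u$.

\begin{lemma}\label{le:growth}
Let $u_k$ be finite convex functions with $u_k\to u\in\CVf$. There are $a,R>0$ such that, for $w=u$ and for $w=u_k$ with $k$ large,
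$$w(r\theta)\ge ar\quad\text{and}\quad \partial_r^+w(r\theta)\ge a\qquad(r\ge R,\ |\theta|=1).$$
\end{lemma}
\begin{proof}
Choose $r_0$ with $u\ge u(0)+2$ on the sphere of radius $r_0$. For large $k$ we have $w\ge w(0)+1$ there. By convexity, $\partial_r^+w(r\theta)\ge1/r_0$ and $w(r\theta)\ge w(0)+r/r_0$ for $r\ge r_0$. Take $a=1/(2r_0)$ and $R$ large.
\end{proof}

\begin{lemma}\label{le:dense}
The functions $h_K(\cdot,1)+t$ with $K\in\Ko{n+1}$ and $t\in\R$ form a dense subset of $\CVf$.
\end{lemma}
\begin{proof}
They clearly belong to $\CVf$. Given $u\in\CVf$, take affine functions supporting $u$ at a dense sequence of points, and let $u_k$ be the maximum of the first $k$. Then $u_k\to u$, and $u_k$ is coercive for large $k$ by Lemma~\ref{le:growth}. For such $k$, choose $t<\min u_k$, write $u_k(x)-t=\max_{j\le k}(x\cdot y_j+s_j)$, and put
$$K=\conv\{(y_1,s_1),\dots,(y_k,s_k),(0,-1)\}.$$
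Then $h_K(x,1)=u_k(x)-t>0$ and $h_K(x,-1)\ge1$, while $h_K(x,0)>0$ for $x\ne0$ by coercivity. Hence $K\in\Ko{n+1}$.
\end{proof}

Suppose that $u$, $v$ and $u\wedge v$ are finite and convex. If $\{u\le t\}$ and $\{v\le t\}$ are non-empty, they meet, because they are closed and their union is convex. Therefore
\begin{equation}\label{eq:inf}
\inf(u\vee v)=\inf u\vee\inf v,\qquad\inf(u\wedge v)=\inf u\wedge\inf v.
\end{equation}
Applying this after subtracting a linear function gives
\begin{equation}\label{eq:conj}
(u\vee v)^*=u^*\wedge v^*,\qquad(u\wedge v)^*=u^*\vee v^*.
\end{equation}

The \emph{Monge--Amp\`ere measure} of $u$ is $\MA(u;B)=V_n(\bigcup_{x\in B}\partial u(x))$, where $\partial u$ is the subdifferential. It is a locally finite Borel measure, and $u_k\to u$ implies $\int\varphi\d\MA(u_k;\cdot)\to\int\varphi\d\MA(u;\cdot)$ for continuous $\varphi$ with compact support \cite[Sections 1.1 and 1.2]{G}. The conditions $y\in\partial u(x)$, $x\in\partial u^*(y)$ and $u(x)=x\cdot y-u^*(y)$ are equivalent, and $u^*$ is differentiable almost everywhere on its domain \cite[Theorems 23.5 and 25.5]{R}. So $\MA(u;\cdot)$ is the image of Lebesgue measure on $\dom u^*$ under $\nabla u^*$. For continuous $\zeta\ge0$, it follows that
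\begin{equation}\label{eq:MA}
\int_{\dom u^*}\zeta\big(\nabla u^*(y)\cdot y-u^*(y)\big)\d y=\int_{\Rn}\zeta(u(x))\d\MA(u;x).
\end{equation}

\section{Valuations on Convex Functions}

Let $\zeta_0,\zeta_1,\zeta_2$ be as in the Theorem, and denote the three terms of \eqref{eq:main} by $\oZ_0,\oZ_1,\oZ_2$. Put $u_\lambda(x)=u(x/\lambda)$ for $\lambda>0$, and $s_+=\max\{s,0\}$.

\subsection{Minimum, Integral and Polar Volume}

The next lemma is known from \cite{CLM1,M1}. We give a direct proof.

\begin{lemma}\label{le:suff}
The maps $\oZ_0,\oZ_1,\oZ_2$ are finite, continuous, $\SL(n)$ and translation invariant valuations on $\CVf$. Replacing $u$ by $u_\lambda$ multiplies them by $1$, $\lambda^n$ and $\lambda^{-n}$, respectively. For $u=h_K+t$ with $K\in\Ko n$,
\begin{equation}\label{eq:values}
\begin{gathered}
\oZ_0(u)=\zeta_0(t),\qquad\oZ_2(u)=\zeta_2(t)V_n(K),\\
\oZ_1(u)=nV_n^*(K)\int_0^\infty r^{n-1}\zeta_1(t+r)\d r.
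\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Invariance and scaling follow by a change of variables. For $\oZ_2$, use \eqref{eq:MA} and the relation $\partial(u\circ\phi^{-1})(\phi x)=\phi^{-t}\partial u(x)$ for invertible linear $\phi$. The values \eqref{eq:values} follow from $\{h_K\le r\}=rK^*$ and the fact that $(h_K+t)^*$ equals $-t$ on $K$ and $+\infty$ elsewhere.

For finiteness and continuity, let $u_k\to u$ and take $a,R,w$ as in Lemma~\ref{le:growth}. The minima are attained in a fixed ball, so $\min u_k\to\min u$. For $r_1\ge R$, the substitution $s=w(r\theta)$ gives
$$\int_{r_1}^\infty\zeta_1(w(r\theta))\,r^{n-1}\d r\le a^{-n}\int_{ar_1}^\infty\zeta_1(s)\,s^{n-1}\d s.$$
Thus the integrals $\oZ_1(w)$ are finite and have uniformly small tails, and $\oZ_1(u_k)\to\oZ_1(u)$. The functions $\zeta_2\circ u_k$ are supported in a fixed ball and converge uniformly to $\zeta_2\circ u$. By \eqref{eq:MA}, $\oZ_2(u_k)\to\oZ_2(u)<\infty$.

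The valuation property follows from \eqref{eq:inf} for $\oZ_0$ and holds pointwise for the integrand of $\oZ_1$. For $\oZ_2$, extend the integrand in \eqref{eq:main} by zero and use \eqref{eq:conj}. For almost every $y$, each of the convex functions $u^*$, $v^*$, $u^*\vee v^*$, $u^*\wedge v^*$ is either infinite near $y$, or finite near $y$ and differentiable at $y$. If $u^*(y)\ne v^*(y)$, the last two functions coincide near $y$ with the first two in some order. If $u^*(y)=v^*(y)<\infty$, all four have the same value and gradient at $y$. If both values are infinite, all four integrands vanish. In each case the integrands satisfy the valuation identity at $y$.
\end{proof}

\subsection{The Sign of the First Term}

Volume and polar volume cannot both be small, and this leaves room for a negative $\zeta_0$. The proof combines two classical estimates, in the spirit of Mahler and of Aleksandrov.

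\begin{proposition}\label{pr:example}
Let $\zeta_1(t)=\zeta_2(t)=(2-t)_+$ and $\zeta_0(t)=-\min\{1,(-t)_+\}/n!$. Then \eqref{eq:main} defines a non-negative, continuous, $\SL(n)$ and translation invariant valuation $\oZ$ that has no representation \eqref{eq:main} with a non-negative first function.
\end{proposition}
\begin{proof}
First, $V_n(K)V_n^*(K)\ge(n!)^{-2}$ for all $K\in\Ko n$. Indeed, the product is invariant under linear maps, so we may assume that the standard basis $e_1,\dots,e_n$ maximizes $|\det|$ among $n$-tuples of points of $K$. Then $K\subseteq[-1,1]^n$, and both $K$ and $K^*$ contain $\conv\{0,e_1,\dots,e_n\}$.

If $m=\min u\ge0$, then clearly $\oZ(u)\ge0$. Otherwise, translate so that $u(0)=m$, and let $K=\{u\le m+1\}\in\Ko n$. For $y$ in the interior of $K^*$, the function $u(x)-x\cdot y$ equals $m$ at the origin and exceeds $m$ on the boundary of $K$. It thus has a local minimum at an interior point $x$ of $K$, and $y\in\partial u(x)$. Hence $\MA(u;K)\ge V_n^*(K)$. Since $\zeta_1\circ u=\zeta_2\circ u\ge1$ on $K$,
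$$\oZ(u)\ge-\frac1{n!}+V_n(K)+V_n^*(K)\ge-\frac1{n!}+\frac2{n!}>0.$$
By Lemma~\ref{le:suff}, $\oZ$ has the other stated properties, and the first term of any representation is the constant coefficient of $\oZ(u_\lambda)$ as a combination of $1,\lambda^n,\lambda^{-n}$. It is therefore determined by $\oZ$, and it is negative when $\min u<0$.
\end{proof}

\begin{remark}
Restricting this example to super-coercive functions shows that \cite[Theorem 1.3]{M2} needs the same correction. For any $\oZ$ of the form \eqref{eq:main},
$$(2^n+2^{-n})\oZ(u)-\oZ(u_2)-\oZ(u_{1/2})=(2^n+2^{-n}-2)\,\zeta_0(\min u).$$
So the conclusion $\zeta_0\ge0$ holds exactly under the additional hypothesis that the left side is non-negative for all $u$.
\end{remark}

\section{Classification of Valuations}

\subsection{Reduction to Cones}

\begin{lemma}\label{le:unique}
Let $\oZ:\CVf\to\R$ be a continuous, translation invariant valuation. If $\oZ(h_P+t)=0$ for all $P\in\Ko n$ and $t\in\R$, then $\oZ\equiv0$.
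\end{lemma}
\begin{proof}
For each $t$, the map $K\mapsto\oZ(h_K(\cdot,1)+t)$ is a continuous valuation on $\Ko{n+1}$ by \eqref{eq:support}. It vanishes on prisms, because $h_K(x,1)=h_P(x+z)+c$ for $K=[P;f,g]$ with $g(y)=z\cdot y+c$. Apply Lemmas~\ref{le:prisms} and~\ref{le:dense}.
\end{proof}

\subsection{Growth Functions of $\SL(n)$ Invariant Valuations}

From now on, let $n\ge2$ and let $\oZ:\CVf\to[0,\infty)$ be a continuous, $\SL(n)$ and translation invariant valuation. By \eqref{eq:support}, Theorem~\ref{thm:bodies} applies to $K\mapsto\oZ(h_K+t)$ and gives
\begin{equation}\label{eq:cones}
\oZ(h_K+t)=\psi_0(t)+\psi_1(t)V_n^*(K)+\psi_2(t)V_n(K)
\end{equation}
for $K\in\Ko n$ and $t\in\R$. Solving these equations for three concentric balls shows that $\psi_0,\psi_1,\psi_2$ are continuous. Letting the radius tend to infinity shows that $\psi_2\ge0$.

Put $v_p(s)=\max\{-s,ps\}$ for $s\in\R$. For the box $K=\prod_i[-1,p_i]$ with all $p_i>0$, equation \eqref{eq:cones} reads
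\begin{equation}\label{eq:box}
\oZ\Big(t+\sum_{i=1}^n v_{p_i}(x_i)\Big)=\psi_0(t)+\frac{\psi_1(t)}{n!}\prod_{i=1}^n\Big(1+\frac1{p_i}\Big)+\psi_2(t)\prod_{i=1}^n(1+p_i).
\end{equation}
For $0<p\le q$ and $r>0$, let
$$v_{p,q,r}(s)=v_p(s)+(q-p)(s-r)_+.$$
This function lies below $pr+v_p(s-r)$ for $s\le r$ and above it for $s\ge r$. The minimum of the two is $v_p(s)$, and their maximum is $pr+v_q(s-r)$. Let $w$ be any finite, coercive, convex function of the variables other than $x_i$. The valuation property and translation invariance give
\begin{equation}\label{eq:kink}
\begin{split}
\oZ\big(w+v_{p,q,r}(x_i)\big)={}&\oZ\big(w+v_p(x_i)\big)\\
&+\oZ\big(w+pr+v_q(x_i)\big)-\oZ\big(w+pr+v_p(x_i)\big).
\end{split}
\end{equation}
We use this identity twice, first with $r\to\infty$ and then with $p\to0$.

\begin{lemma}\label{le:tail}
We have $\psi_2(t)=0$ for all large $t$, and $\psi_1(t)\to0$ as $t\to\infty$.
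\end{lemma}
\begin{proof}
Let $u(x)=\sum_i|x_i|$. For $q\ge1$ and $t>0$, we get from \eqref{eq:kink} with $p=1$, $r=t$ and from \eqref{eq:box} that
$$\oZ\big(u+(q-1)(x_1-t)_+\big)-\oZ(u)=2^{n-1}\Big((q-1)\psi_2(t)-\Big(1-\frac1q\Big)\frac{\psi_1(t)}{n!}\Big).$$
Along any sequences $t_k\to\infty$ and $q_k\ge1$, the first function on the left converges pointwise to $u$. Hence both sides tend to $0$ as $t\to\infty$, uniformly in $q$. In particular, for large $t$ the right side is bounded in $q$, which forces $\psi_2(t)=0$. Now take $q=2$.
\end{proof}

\begin{lemma}\label{le:steiner}
The function $\psi_1$ is of class $C^n$, and $(-1)^n\psi_1^{(n)}\ge0$.
\end{lemma}
\begin{proof}
Fix $r>0$. For $0<p\le1$, let $S$ be the shift $S\psi(t)=\psi(t+pr)$. Expand $\oZ(t+\sum_iv_{p,1,r}(x_i))$ by applying \eqref{eq:kink} in each variable, and evaluate the resulting terms by \eqref{eq:box}. The three terms of \eqref{eq:box} contain products $\prod_i\kappa(p_i)$, with $\kappa(p)=1$, $1+1/p$ and $1+p$, respectively. The expansion replaces each factor by the operator $\kappa(p)+(\kappa(1)-\kappa(p))S$. Therefore
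\begin{align*}
\oZ\Big(t+\sum_{i=1}^nv_{p,1,r}(x_i)\Big)={}&\psi_0(t)+\frac1{n!}\Big(1+S+\frac{1-S}p\Big)^n\psi_1(t)\\
&+\big(1+S+p(1-S)\big)^n\psi_2(t).
\end{align*}
Let $p\to0$. Then $v_{p,1,r}\to\dist(\cdot,[0,r])$, which is still finite and coercive. By the continuity of $\oZ$, the left side converges locally uniformly in $t$. On the right, integrate against a smooth function with compact support and move the shifts onto it. There the difference quotients converge uniformly to derivatives, with supports in a fixed interval. We obtain the Steiner formula
\begin{equation}\label{eq:steiner}
\oZ\Big(t+\sum_{i=1}^n\dist(x_i,[0,r])\Big)=\psi_0(t)+\frac1{n!}\Big(2-r\frac{\mathrm d}{\mathrm dt}\Big)^n\psi_1(t)+2^n\psi_2(t)
\end{equation}
as an identity of distributions in $t$.

The right side is a polynomial in $r$ of degree at most $n$. Its coefficients are linear combinations of its values at $r=1,\dots,n+1$, which by \eqref{eq:steiner} are continuous functions of $t$. So the distributional derivatives of $\psi_1$ up to order $n$ are continuous. Hence $\psi_1\in C^n(\R)$, and \eqref{eq:steiner} holds pointwise. Since $\oZ\ge0$, the coefficient of $r^n$ is non-negative.
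\end{proof}

The last step is a standard argument for multiply monotone functions; compare \cite{W}.

\begin{lemma}\label{le:moment}
The function $\zeta_1=(-1)^n\psi_1^{(n)}/n!$ satisfies
$$\psi_1(t)=n\int_0^\infty r^{n-1}\zeta_1(t+r)\d r\qquad(t\in\R).$$
\end{lemma}
\begin{proof}
A function whose derivative eventually does not change sign is eventually monotone, and so eventually does not change sign itself. Starting from Lemma~\ref{le:steiner}, we see that $\psi_1^{(n-1)},\dots,\psi_1'$ have limits in $[-\infty,\infty]$ at $+\infty$. A non-zero limit of $\psi_1^{(k)}$ would make $|\psi_1^{(k-1)}|$ tend to infinity. Since $\psi_1\to0$, all these limits are zero. Integrating $n$ times and using Tonelli's theorem, we get
$$\psi_1(t)=n!\int_{[0,\infty)^n}\zeta_1(t+s_1+\dots+s_n)\d s=n\int_0^\infty r^{n-1}\zeta_1(t+r)\d r,$$
as claimed.
\end{proof}

\subsection{Proof of the Theorem}

The sufficiency of \eqref{eq:main} and the final sentence of the Theorem follow from Lemma~\ref{le:suff}.

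For necessity, take $\psi_0,\psi_1,\psi_2$ from \eqref{eq:cones} and set
$$\zeta_0=\psi_0,\qquad\zeta_1=\frac{(-1)^n}{n!}\psi_1^{(n)},\qquad\zeta_2=\psi_2.$$
We have seen that these functions are continuous and that $\zeta_1,\zeta_2\ge0$. By Lemma~\ref{le:tail}, $\zeta_2(t)=0$ for large $t$. By Lemma~\ref{le:moment} at $t=0$, the function $\zeta_1$ satisfies the moment condition. Thus Lemma~\ref{le:suff} applies, and $\oZ-\oZ_0-\oZ_1-\oZ_2$ is a continuous, translation invariant valuation. By \eqref{eq:values}, \eqref{eq:cones} and Lemma~\ref{le:moment}, it vanishes on every function $h_K+t$ with $K\in\Ko n$. By Lemma~\ref{le:unique}, it is zero.
\hfill\qedsymbol

\end{document}
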